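\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ghost}{\mathfrak g}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\not\leftrightarrow}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Goldstone spectrum of random forests in $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partition function of the arboreal gas is a real-rooted polynomial in the external field. We prove that in dimensions $d\geq3$ and at low temperatures its rescaled zeros converge, with multiplicity, to the spectrum of the Laplacian. This holds on tori and in every bounded Lipschitz domain with wired boundary. We also compute the universal finite size correction to the percolation probability in such domains.

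In infinite volume the zeros obey Weyl's law. This determines the singularity of the free energy at zero field in every dimension $d\geq 3$, and proves the predictions of Bauerschmidt, Crawford and Helmuth for the susceptibility and for the order of the transition in the field. The proofs combine their two-point asymptotics with a resolvent inequality and a screening estimate which hold at all temperatures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider two questions about the percolating phase of the arboreal gas: how it depends on the shape of a large container, and how it responds to a small external field. For a model with a broken continuous symmetry, both answers are expected to be dictated by the spectrum of its \emph{Goldstone modes}. We show that for the arboreal gas this spectrum is given by the zeros of the partition function. The results are stated for forests first and then interpreted for the associated sigma model.

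\subsection{Main results for the arboreal gas}

For a finite graph $(V,E)$, an edge weight $\beta>0$, and a field $h=(h_x)_{x\in V}$, let
\begin{equation}\label{e:Z}
Z(h)=\sum_{F}\beta^{|F|}\prod_{T\in F}\Big(1+\sum_{x\in T}h_x\Big).
\end{equation}
The sum is over spanning forests, $|F|$ is the number of edges, and the product is over the trees of $F$. For $h\geq0$ this counts the forests of the graph in which each $x$ is joined to a ghost vertex $\ghost$ by an edge of weight $h_x$. The corresponding probability measure $\P_{\beta,h}$ is the arboreal gas. For $x,y\in V$, the event $x\conn y$ refers to paths avoiding $\ghost$.

We use the tori $\T_n=\Z^d/n\Z^d$ and finite sets $\Lambda\subset\Z^d$ with \emph{wired} boundary, meaning that $\Z^d\setminus\Lambda$ is identified with $\ghost$. In both cases, for a constant field,
\[
Z(h)=\prod_i(h+\lambda_i),\qquad 0<\lambda_1\leq\lambda_2\leq\cdots,
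\]
by recent results of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} and of Purbhoo \cite{Pur}. We write $\lambda_i(\T_n)$ and $\lambda_i(\Lambda)$. The numbers $-\lambda_i$ are the Lee--Yang zeros of the model. Set
\[
M(h)=\lim_{n\to\infty}\P^{\T_n}_{\beta,h}[0\conn\ghost],\qquad \theta=\lim_{h\downarrow0}M(h).
\]

Bauerschmidt, Crawford and Helmuth \cite{BCH} proved that for $d\geq3$ there is a $\beta_0$ such that $\theta>0$ when $\beta\geq\beta_0$. They work on tori of side $L^N$, with $L$ a large fixed integer. They also show that $\P[0\conn x,\,0\nconn\ghost]\sim{\sf c}_1\beta^{-1}|x|^{2-d}$ in the limit $N\to\infty$, $h\downarrow0$, with ${\sf c}_1={\sf c}_1(\beta)>0$. Throughout, $L$, $\beta_0$ and ${\sf c}_1$ have these meanings. With $c_d$ defined by $(-\Delta)^{-1}(0,x)\sim c_d|x|^{2-d}$ on $\Z^d$, let
\[
D=\beta\theta c_d/{\sf c}_1=\beta+O(1).
\]
For a bounded domain $\Omega\subset\R^d$, let $\Omega_\ell=\ell\Omega\cap\Z^d$, and let $\mu_1(\Omega)\leq\mu_2(\Omega)\leq\cdots$ be its Dirichlet eigenvalues. Similarly, $\mu_i(\R^d/\Z^d)$ denotes the eigenvalues $4\pi^2|k|^2$, $k\in\Z^d$, in increasing order.

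\begin{theorem}\label{thm:spectrum}
Let $d\geq3$ and $\beta\geq\beta_0$.

(i) For every bounded Lipschitz domain $\Omega$ and every $i\geq1$,
\[
\lim_{\ell\to\infty}\ell^2\lambda_i(\Omega_\ell)=D\mu_i(\Omega).
\]

(ii) As $n=L^N\to\infty$, for every $i\geq 2$,
\[
n^d\lambda_1(\T_n)\to1/\theta,\qquad n^2\lambda_i(\T_n)\to D\mu_i(\R^d/\Z^d).
\]
\end{theorem}

In particular, the limiting ratios of the zeros in (i) depend on the shape of $\Omega$ but not on $\beta$. The shape is also visible in connection probabilities.

\begin{theorem}\label{thm:arm}
Let $d\geq3$ and $\beta\geq\beta_0$. If $\Omega$ is a bounded Lipschitz domain and $x/\ell\to y\in\Omega$, then
\[
\P^{\Omega_\ell}_{\beta,0}[x\conn\ghost]=\theta+\frac{c_d}{D\ell^{d-2}}\Big(\E_y\big[|B_\tau-y|^{2-d}\big]+o(1)\Big),
\]
where $B_\tau$ is the point at which a Brownian motion started from $y$ exits $\Omega$.
\end{theorem}

We turn to infinite volume. The empirical distribution of the $\lambda_i(\T_n)$ converges to a compactly supported probability measure $\rho$; see \cite{BBC} or Section~\ref{sec:screen}. For $h>0$, the free energy and the longitudinal susceptibility are
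\begin{equation}\label{e:f}
f(h)=\lim_{n\to\infty}n^{-d}\log Z(h)=\int\log(\lambda+h)\,\rho(d\lambda),\qquad \chi(h)=M'(h)=-f''(h).
\end{equation}

\begin{theorem}\label{thm:weyl}
Let $d\geq3$ and $\beta\geq\beta_0$. As $\lambda\downarrow0$,
\begin{equation}\label{e:weyl}
\rho([0,\lambda])\sim\frac{\lambda^{d/2}}{(4\pi D)^{d/2}\,\Gamma(\frac d2+1)}.
\end{equation}
Consequently $f^{(k)}(h)$ has a finite limit as $h\downarrow0$ if $k<d/2$, and otherwise
\begin{equation}\label{e:deriv}
f^{(k)}(h)\sim\frac{(-1)^{k-1}}{(4\pi D)^{d/2}}\times
\begin{cases}\log(1/h)&(k=d/2)\\ \Gamma(k-\frac d2)\,h^{d/2-k}&(k>d/2).\end{cases}
\end{equation}
Thus $f$ is $C^k$ but not $C^{k+1}$ on $[0,\infty)$ for $k=\lfloor\frac{d-1}2\rfloor$, and
\[
\chi(h)\sim\begin{cases}(8\pi D^{3/2})^{-1}h^{-1/2}&(d=3)\\ (4\pi D)^{-2}\log(1/h)&(d=4)\\ \int\lambda^{-2}\rho(d\lambda)<\infty&(d\geq5).\end{cases}
\]
\end{theorem}

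The last two assertions were predicted in \cite[Section~1.4]{BCH}. A lower bound of the order \eqref{e:weyl} does not require low temperature.

\begin{theorem}\label{thm:all}
Let $d\geq3$, and let $\beta$ be any value at which $\theta>0$. Then $\rho([0,\lambda])\geq c(d)(\theta^2\lambda/\beta)^{d/2}$ for small $\lambda$. In particular $|f^{(k)}(h)|\to\infty$ as $h\downarrow0$ for every $k\geq d/2$.
\end{theorem}

\subsection{The $\HH^{0|2}$ model and its Goldstone modes}

The polynomial \eqref{e:Z} is also the partition function of the $\HH^{0|2}$ sigma model, whose spins $(\xi_x,\eta_x,z_x)$ have two anticommuting components \cite{CJSSS,BCHS}. Percolation is the breaking of its $\mathfrak{osp}(1|2)$ symmetry. We will only use the longitudinal correlations
\begin{equation}\label{e:gsigma}
\begin{split}
g_x&=\partial_x\log Z=\P[x\nconn\ghost]=1-\jb{z_x},\\
\sigma_{xy}&=-\partial_x\partial_y\log Z=g_xg_y-\P[x\nconn y,\ x\nconn\ghost,\ y\nconn\ghost]=-\jb{z_x;z_y},
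\end{split}
\end{equation}
where $\partial_x=\partial/\partial h_x$. Heuristically the Goldstone modes are free fermions with partition function $\det(-D\Delta+h)$. For these, $\sigma_{xy}=C_h(x,y)^2$ with $C_h=(-D\Delta+h)^{-1}$, and the resolvent identity reads $\partial_zC_h(x,y)=-C_h(x,z)C_h(z,y)$.

The renormalisation group analysis of \cite{BCH} verifies $\sigma_{xy}\approx C_h(x,y)^2$ at large distances, for constant fields in infinite volume. Our results concern boundaries, negative fields, and derivatives of all orders. Moreover, the low zeros account for a vanishing fraction of $\log (Z(h)/Z(0))$ at the relevant scale $h\approx\ell^{-2}$.

We bridge this gap without further renormalisation. Our main observation is that at every temperature the kernel $K_{xy}=\sqrt{\sigma_{xy}}$ satisfies the resolvent identity as an inequality:
\begin{equation}\label{e:key}
|\partial_zK_{xy}|\leq K_{xz}K_{zy}.
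\end{equation}
The asymptotics of \cite{BCH} saturate this inequality, and this forces $K$ to be close to the free resolvent in inhomogeneous fields as well. A screening estimate then replaces wired boundaries by fields, and convexity properties of the zeros remove the contribution of short distances.

\subsection{Background on Goldstone singularities and stable polynomials}

For $O(n)$ models, the singularities in Theorem~\ref{thm:weyl} are classical predictions of spin wave theory \cite{WZ}, as is the universality of finite size effects \cite{HasL}. Early rigorous work on the divergence of the susceptibility is due to Lebowitz and Penrose \cite{LP}. Our proof of Theorem~\ref{thm:all} is a combinatorial form of Bogoliubov's inequality.

The stability of the forest polynomial that we use is due to Purbhoo \cite{Pur}. In \cite{BBC} the $\lambda_i$ are introduced as the \emph{forest spectrum} of a graph and proposed as an analogue of its Laplace spectrum. Theorem~\ref{thm:spectrum} shows that at low temperatures the two spectra have the same scaling limit.

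The inequality \eqref{e:key} expresses the sign of the discriminant of a Rayleigh difference. This discriminant is familiar in the theory of stable polynomials \cite{Wag}; our contribution is its use as a differential inequality. The screening estimate combines a switching argument, in the spirit of Heilmann and Lieb \cite{HL}, with the Chebyshev method for the decay of resolvents \cite{DMS}.

\subsection{Future directions}

Theorems~\ref{thm:spectrum}--\ref{thm:weyl} should hold whenever $\theta>0$, but we prove them only for $\beta\geq\beta_0$. This assumption enters solely through \eqref{e:input} and \eqref{e:input2}. Our arguments keep $\beta$ fixed, and they do not address the uniqueness or sharpness of the transition in $\beta$.

\subsection{Organisation and notation}

Section~\ref{sec:stable} contains the estimates valid at all temperatures. Section~\ref{sec:kernel} compares $K$ with the free resolvent, and Section~\ref{sec:spec} converts this into a comparison of spectra. The theorems are proved in Section~\ref{sec:proofs}.

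Constants $c,C$, and those implicit in $\lesssim$, may depend on $d$, $\beta$, and data that are fixed in the statement at hand. We write $\jb x=1+|x|$, and $B_r(x)$ for the $\ell^\infty$ ball. Fields are identified with diagonal matrices. For a kernel, inequalities are entrywise and $\|K\|=\max_x\sum_y|K_{xy}|$.

\section{Consequences of stability}\label{sec:stable}

In this section $\beta>0$ is arbitrary and the graph has degree at most $2d$. For $\Lambda\subset V$ let $Z_\Lambda=(\prod_{x\notin\Lambda}\partial_x)Z$. This is the wired partition function of $\Lambda$. Equivalently, it is \eqref{e:Z} on the induced graph with $h_x$ increased by $\beta$ for each neighbour of $x$ outside $\Lambda$. It factorises over the connected components of $\Lambda$. Wired quantities carry a superscript $\Lambda$; they are the limits as $t\to\infty$ of the quantities in the field $h+t1_{V\setminus\Lambda}$.

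\subsection{Determinantal representations}

For a matrix $X$ indexed by $V$, let $X[F]$ be the matrix indexed by the trees of $F$ with entries $\sum_{x\in T,y\in T'}X_{xy}$. By \cite[Theorems~3.2 and~4.2]{Pur},
\begin{equation}\label{e:det}
\mathcal Z(X):=\sum_F\beta^{|F|}\det(1+X[F])=\prod_{xy\in E}(1-\beta\partial_x\partial_y)\det(1-\beta\Delta+X),
\end{equation}
where $\partial_x$ acts on $X_{xx}$. For diagonal $X=h$ this is $Z(h)$. By \cite[Lemma~5.1]{Pur}, if the $X_j$ are positive semidefinite of rank one, then $\mathcal Z(\sum_jz_jX_j)$ has nonnegative coefficients and is \emph{stable}: it does not vanish when all $\operatorname{Im}z_j>0$.

Adding $\pm i\sqrt\beta$ to the $xy$ entry of a matrix and $\mp i\sqrt\beta$ to the $yx$ entry, and averaging over the sign, applies $1-\beta\partial_x\partial_y$ to its determinant. Hence for $0\leq h\leq1$ the polynomial $t\mapsto Z_\Lambda(h+t)$ is an average of $\det(t+H)$ over Hermitian matrices $H$ of norm at most $\lambda_*=2+4d\beta+2d\sqrt\beta$. Therefore
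\begin{equation}\label{e:support}
Z_\Lambda(h+t)\neq0\qquad(t<-\lambda_*).
\end{equation}

We use the Helton--Vinnikov theorem \cite{HV} in the form given in \cite[Corollary~6.7]{BB}: a real stable polynomial $p(s,t)$ of degree $k$ equals $\pm\det(A_0+sA_1+tA_2)$ with symmetric $k\times k$ matrices, of which $A_1,A_2$ are positive semidefinite. Suppose $p$ has nonnegative coefficients and $p(0,0)>0$. Then $A_1+A_2$ is positive definite and $A_0+t(A_1+A_2)$ is invertible for all $t\geq0$, so $A_0$ is positive definite. Thus for fields $h,u,v\geq0$ there are positive semidefinite matrices $R_u,R_v$, depending on the whole triple, such that
\begin{equation}\label{e:HV}
Z(h+su+tv)=Z(h)\det(1+sR_u+tR_v).
\end{equation}

Define $\alpha_1\geq\alpha_2\geq\dots\geq0$ and $\Psi_s$ by
\[
Z(h+tu)=Z(h)\prod_i\big(1+t\alpha_i(u;h)\big),\qquad \Psi_s(u;h)=\sum_i\big(\alpha_i(u;h)-s\big)_+.
\]
For constant $h$ we have $\alpha_i(1;h)=1/(\lambda_i+h)$. In general,
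\begin{equation}\label{e:traces}
\sum_i\alpha_i(u;h)=\sum_xu_xg_x(h),\qquad \sum_i\alpha_i(u;h)^2=\sum_{x,y}u_xu_y\sigma_{xy}(h).
\end{equation}

\begin{lemma}\label{lem:mono}
Let $h,u\geq0$.

(i) $\alpha_i(u;h)$ is increasing in $u$ and decreasing in $h$. In particular wiring decreases each $\alpha_i$ and each $g_x$.

(ii) $\Psi_s(u;h)$ is convex in $u$ for $s\geq0$.

(iii) For $t\geq0$ we have $g_x(h+tu)-\lim_{t'\to\infty}g_x(h+t'u)=\int\frac{\nu(d\lambda)}{\lambda+t}$, where $\nu\geq0$ is supported on the reciprocals of the nonzero $\alpha_i(u;h)$.
\end{lemma}

\begin{proof}
By \eqref{e:HV}, the $\alpha_i(au+bv;h)$ are the eigenvalues of $aR_u+bR_v$, and the $\alpha_i(u;h+v)$ are those of $R_u^{1/2}(1+R_v)^{-1}R_u^{1/2}$. This gives (i), and it gives (ii) since $R\mapsto\tr(R-s)_+$ is convex. For (iii) take $v=1_{\{x\}}$, so that $g_x(h+tu)=\tr(R_v(1+tR_u)^{-1})$.
\end{proof}

\subsection{The resolvent inequality}

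A multiaffine real stable polynomial satisfies $\partial_xZ\,\partial_yZ\geq Z\,\partial_x\partial_yZ$ at every real point \cite{Bra}. Thus $K_{xy}=\sqrt{\sigma_{xy}}$ is defined for all real fields with $Z\neq0$.

\begin{lemma}\label{lem:three}
At every such field, $|\partial_z\sigma_{xy}|\leq2K_{xy}K_{xz}K_{zy}$ for all $x,y,z$.
\end{lemma}

\begin{proof}
Both sides are symmetric in $x,y,z$. If two points coincide there is equality, because $\sigma_{xx}=g_x^2$. Otherwise, differentiating $\log Z(h+t1_{\{z\}})=\log Z(h)+\log(1+tg_z(h))$ gives
\[
0\leq\sigma_{xy}(h+t1_{\{z\}})=\sigma_{xy}+w\,\partial_z\sigma_{xy}+w^2\sigma_{xz}\sigma_{zy},\qquad w=\frac t{1+tg_z}.
\]
As $t$ varies, $w$ takes all real values with at most one exception. The discriminant is therefore nonpositive.
\end{proof}

Applying the lemma to $\sqrt{\sigma_{xy}+\epsilon}$ and letting $\epsilon\downarrow0$ shows that $K$ is locally Lipschitz, and that \eqref{e:key} may be integrated along any segment on which $Z\neq0$.

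\begin{corollary}\label{cor:dyson}
(i) If $Z\neq0$ on the segment from $h$ to $h'$, and $u=|h-h'|$, then
\begin{equation}\label{e:dyson}
K(h')\leq\sum_{j\geq0}K(h)\big(uK(h)\big)^j
\end{equation}
whenever the series converges.

(ii) For $h\geq0$ we have $\alpha_1(1_\Lambda;h)\leq\|1_\Lambda K(h)1_\Lambda\|$.

(iii) For $h\geq0$ and $x,y\in\Lambda$,
\begin{equation}\label{e:wire}
|K_{xy}-K^\Lambda_{xy}|\leq\tfrac12(g_x-g_x^\Lambda)+\tfrac12(g_y-g_y^\Lambda).
\end{equation}
\end{corollary}

\begin{proof}
(i) Parametrising the segment by $[0,1]$, we have $K_t\leq K_0+\int_0^tK_suK_s\,ds$. The series $\bar K_t=\sum_jt^jK_0(uK_0)^j$ satisfies this with equality. Gronwall's lemma applied to $\|(K_t-\bar K_t)_+\|$ gives the claim.

(ii) Otherwise, by (i), $K(h-t1_\Lambda)$ would stay bounded as $t\uparrow1/\alpha_1$. But by \eqref{e:HV} the sum of its squared entries over $\Lambda\times\Lambda$ is $\sum_i\alpha_i^2(1-t\alpha_i)^{-2}$, which diverges.

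(iii) Along $h+t1_{V\setminus\Lambda}$ we have $|\partial_tK_{xy}|\leq\frac12\sum_{z\notin\Lambda}(\sigma_{xz}+\sigma_{yz})=-\frac12\partial_t(g_x+g_y)$. Integrate over $t\geq0$.
\end{proof}

\subsection{Screening}\label{sec:screen}

A layer of width $k$ carrying a field $t$ damps the effect of a boundary behind it by $e^{-ck\sqrt t}$. It is important for us that this is a relative estimate.

\begin{lemma}\label{lem:screen}
Let $V=A\sqcup S\sqcup O$, where $A$ and $O$ are at graph distance at least $k\geq3$. Let $x\in A$, let $h\geq0$ with $h\leq1$ on $S$, and let $0<t\leq1$. In the field $h+t1_S$,
\begin{equation}\label{e:screen}
0\leq g_x-g_x^{A\cup S}\leq Ce^{-ck\sqrt t}\,(g_x-g_x^A).
\end{equation}
If $k\sqrt t$ exceeds a sufficiently large constant, the last factor may be replaced by $g_x^{A\cup S}-g_x^A$.
\end{lemma}

\begin{proof}
Both $g_x$ and $g_x^{A\cup S}$ tend to $g_x^A$ as $t\to\infty$. By Lemma~\ref{lem:mono}(iii),
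\[
\gamma(t):=g_x-g_x^A=\int\frac{\nu(d\lambda)}{\lambda+t},\qquad \tilde\gamma(t):=g_x^{A\cup S}-g_x^A=\int\frac{\tilde\nu(d\lambda)}{\lambda+t}.
\]
In both systems there are $|S|$ nonzero values $\alpha_i(1_S;h)$, and they dominate those of the wired set $S$. By \eqref{e:support}, $\nu$ and $\tilde\nu$ are supported in $(0,\lambda_*]$.

We claim that $\gamma(t)-\tilde\gamma(t)=O(t^{-(k-1)})$ as $t\to\infty$. Put $g_x-g_x^{A\cup S}$ over the denominator $Z_VZ_{A\cup S}$, which has degree $2|S|$ in $t$. With $A'=A\setminus\{x\}$, the numerator is
\[
\sum_{B,B'\subset S}t^{2|S|-|B|-|B'|}\big(Z_{A'\cup B\cup O}\,Z_{A\cup B'}-Z_{A\cup B\cup O}\,Z_{A'\cup B'}\big)(h).
\]
Let $\Gamma$ be the union of the components of $A\cup B\cup B'$ that meet $A$. If $|B|+|B'|<k-1$, then $\Gamma$ has no neighbour in $O$. Exchanging $B\cap\Gamma$ with $B'\cap\Gamma$ is an involution on such pairs, and by factorisation it exchanges the two products. These terms cancel, which proves the claim.

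Hence $\nu$ and $\tilde\nu$ agree on polynomials of degree at most $k-3$. Let $q(\lambda)=T_{k-2}(1-2\lambda/\lambda_*)$, with $T_j$ the Chebyshev polynomial. Then $|q|\leq1$ on $[0,\lambda_*]$ and $q(-t)\geq ce^{ck\sqrt t}$. Since $(q(-t)-q(\lambda))/(\lambda+t)$ is a polynomial of degree $k-3$,
\[
\gamma(t)-\tilde\gamma(t)=\frac1{q(-t)}\int\frac{q(\lambda)}{\lambda+t}(\nu-\tilde\nu)(d\lambda)\leq\frac{\gamma(t)+\tilde\gamma(t)}{q(-t)}.
\]
As $\tilde\gamma\leq\gamma$, this proves \eqref{e:screen}. If $q(-t)\geq3$ it also gives $\gamma\leq2\tilde\gamma$.
\end{proof}

For a constant field $0<h\leq1$, let $g^{(r)}_h=g_0^{B_r(0)}(h)$, which increases with $r$. Take $A=\{0\}$, $S=B_r(0)\setminus\{0\}$ and $t=h$ in the lemma. It follows that $0\leq g_0(h)-g_h^{(r)}\leq Ce^{-cr\sqrt h}$ on all sufficiently large tori. Hence $M(h)$ exists, and $g_h^{(r)}\uparrow1-M(h)$. On the torus $g_0(h)=n^{-d}\sum_i(\lambda_i+h)^{-1}$ and $\lambda_i\leq\lambda_*$, so $\rho$ exists as well and \eqref{e:f} holds.

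\section{The correlation kernel at low temperatures}\label{sec:kernel}

From now on $d\geq3$ and $\beta\geq\beta_0$, except in Section~\ref{sec:all}. Let $\sigma_h(x)$ be the limit of $\sigma_{0x}(h)$ on the tori of side $L^N$. We use two results of \cite{BCH}. First, there are $\kappa>0$ and $h_0\in(0,1]$ such that, uniformly in constant fields $0<h\leq h_0$ and in $x\neq0$,
\begin{equation}\label{e:input}
\sigma_h(x)=a(h)\,(-\Delta+m^2(h))^{-1}(0,x)^2+O(|x|^{-2(d-2)-\kappa}),
\end{equation}
where $a(h)\to D^{-2}$ and $m^2(h)/h\to D^{-1}$ as $h\downarrow0$. This is \cite[Theorem~2.1 and Corollary~2.2]{BCH}. In the notation used there, $a=\lambda^2(1+s_0)^2/\beta^2$ and $h/m^2=\beta/(1+s_0)-\gamma$. The two limits follow from the identities ${\sf c}_1=(1+s_0)c_d$, $\theta=1-(1+s_0)\gamma/\beta$ and $\lambda\theta=1$ at $h=0$, all proved in \cite[Section~2]{BCH}. Second, by \cite[Theorems~1.1 and~1.2]{BCH},
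\begin{equation}\label{e:input2}
n^{-d}\sum_x\P^{\T_n}_{\beta,0}[0\conn x]\to\theta^2\qquad(n=L^N\to\infty).
\end{equation}

\subsection{The effect of wiring}

\begin{lemma}\label{lem:wired}
There is a constant $C_1$ such that, on $\T_n$ in a constant field $C_1^2/n^2\leq h\leq h_0$,
\[
0\leq g_0(h)-g_h^{(r)}\leq Cr^{2-d}e^{-cr\sqrt h}\qquad(1\leq r\leq n/3).
\]
\end{lemma}

\begin{proof}
We first bound $\delta(r)=1-M(h)-g_h^{(r)}$. Work on a torus of side $L^N$, with $A=B_r(0)$, $S=B_{2r}(0)\setminus A$ and $t=T/r^2\leq1$. By monotonicity and Lemma~\ref{lem:screen},
\begin{equation}\label{e:softhard}
g_0(h)-g_0^{A\cup S}(h)\leq\big[g_0(h)-g_0(h+t1_S)\big]+Ce^{-c\sqrt T}\big(g_0(h)-g_0^A(h)\big).
\end{equation}
By Lemma~\ref{lem:mono}(iii), the bracket is at most $t\sum_{y\in S}\sigma_{0y}(h)$. Fix $T$ large and let $N\to\infty$. Since $\sigma_h(y)\lesssim|y|^{4-2d}$ by \eqref{e:input}, we obtain
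\[
\delta(2r)\leq Cr^{2-d}+2^{1-d}\delta(r)\qquad(r\geq\sqrt T+2).
\]
As $\delta$ is decreasing and at most $1$, this gives $\delta(r)\lesssim r^{2-d}$, uniformly in $h\leq h_0$.

Now return to $\T_n$. Let $r_0=\lceil C_0/\sqrt h\rceil$ with $C_0$ large, and choose $C_1$ so that $r_0\leq n/3$. For $r\geq r_0$, apply the last part of Lemma~\ref{lem:screen} with $A=B_{\lfloor r/2\rfloor}(0)$, $S=B_r(0)\setminus A$ and $t=h$. It gives the bound $Ce^{-cr\sqrt h}\delta(\lfloor r/2\rfloor)$. For $r<r_0$, use $g_0-g_h^{(r)}\leq g_0-g_h^{(r_0)}+\delta(r)$.
\end{proof}

\subsection{Constant fields}

For a positive field $U$ on $\T_n$, let $C_U=(-D\Delta+U)^{-1}$.

\begin{proposition}\label{prop:const}
On $\T_n$, in a constant field $C_1^2/n^2\leq h\leq h_0$,
\begin{gather}
K_{xy}(h)\leq C\jb{x-y}^{2-d}e^{-c\sqrt h|x-y|},\label{e:point}\\
h\|K(h)-C_h\|\leq o(1)+Ce^{-cn\sqrt h},\label{e:l1}
\end{gather}
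where $o(1)\to0$ as $h\downarrow0$, uniformly in $n$.
\end{proposition}

\begin{proof}
Since $K\leq1$, in \eqref{e:point} we may assume $|x-y|_\infty\geq6$. Wire the complement of $B_r(x)\cup B_r(y)$, where $r=\lfloor|x-y|_\infty/3\rfloor$. The wired kernel vanishes at $(x,y)$, so \eqref{e:wire} and Lemma~\ref{lem:wired} give \eqref{e:point}.

The bound \eqref{e:point} passes to $\sqrt{\sigma_h}$. It also holds for $C_h$ and for its analogue $C_h^{\Z^d}$ on $\Z^d$. Thus distances below $\epsilon/\sqrt h$ and above $1/(\epsilon\sqrt h)$ contribute $O(\epsilon^2)$ to
\[
h\sum_{x\in\Z^d}\big|\sqrt{\sigma_h(x)}-C_h^{\Z^d}(0,x)\big|.
\]
By \eqref{e:input} the remaining distances contribute $o(1)$, so this sum tends to $0$.

For $|x-y|_\infty\leq n/6$, wire the complement of $B_{\lfloor n/3\rfloor}(x)$, both in $\T_n$ and in the tori of side $L^N\geq n$. By \eqref{e:wire} and Lemma~\ref{lem:wired},
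\[
K_{xy}(h)=\sqrt{\sigma_h(y-x)}+O(n^{2-d}e^{-cn\sqrt h}).
\]
The two Green functions differ by an error of the same size. Sum over $y$, using \eqref{e:point} when $|x-y|_\infty>n/6$, to obtain \eqref{e:l1}.
\end{proof}

\subsection{Inhomogeneous fields}

Consider a family of tori and fields $U$ depending on a parameter $\ell\to\infty$. We call the family \emph{free} if, uniformly in the family,
\begin{equation}\label{e:free}
K_{xy}(U)\lesssim\jb{x-y}^{2-d},\qquad\|K(U)-C_U\|=o(\ell^2).
\end{equation}

\begin{proposition}\label{prop:free}
Fix $0<T_0<T_1$. The following families are free.

(i) All fields with $T_0\leq\ell^2U\leq T_1$ on tori of side $n\geq\ell^2$.

(ii) All constant fields with $T_0\leq\ell^2U\leq T_1$ on the torus of side $\ell=L^N$, provided $T_0\geq C_1^2$.
\end{proposition}

\begin{proof}
(i) Let $h_-=T_0/\ell^2$ and $h_+=T_1/\ell^2$. By \eqref{e:l1}, $\|K(h_\pm)-C_{h_\pm}\|=o(\ell^2)$. In particular $(h_+-h_-)\|K(h_+)\|\leq1-T_0/T_1+o(1)$. By \eqref{e:dyson} and the resolvent expansion of $C_U$,
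\[
K(U)\leq\sum_jK(h_+)\big((h_+-U)K(h_+)\big)^j\leq C_U+P,\qquad P\geq0,\quad\|P\|=o(\ell^2).
\]
In a product of $j+1$ kernels from $x$ to $y$, some step has length at least $|x-y|/(j+1)$. So by \eqref{e:point} the $j$th term is at most $C(j+1)^{d-1}\jb{x-y}^{2-d}(1-T_0/T_1+o(1))^j$. This proves the pointwise bound.

Let $Q=C_U+P-K(U)\geq0$. It remains to show that $\|Q\|=o(\ell^2)$. Since $C_U$ maps the function $U$ to the constant $1$, we have $\|C_U(U-h_-)\|\leq1-T_0/T_1$. Apply \eqref{e:dyson} again, now from $U$ to $h_-$, and keep $Q$ only in the term $j=0$:
\[
K(h_-)\leq-Q+\sum_j(C_U+P)\big((U-h_-)(C_U+P)\big)^j.
\]
The series and the left-hand side are both within $o(\ell^2)$ of $C_{h_-}$ in norm. Hence $\|Q\|=o(\ell^2)$.

(ii) The pointwise bound is \eqref{e:point}. Let $h_+=T/\ell^2$ with $T>T_1$ large. By \eqref{e:l1}, $K(h_+)\leq C_{h_+}+P$, where $P\geq0$ has row sums $\eta/h_+$ and $\eta\leq o(1)+Ce^{-c\sqrt T}$. All kernels are translation invariant, so row sums multiply. Thus \eqref{e:dyson} bounds $K(U)$ by a kernel which dominates $C_U$ and has row sums at most $1/(U-\eta h_+)$. The row sums of $C_U$ are $1/U$. Letting $\ell\to\infty$ and then $T\to\infty$ shows that $\|(K(U)-C_U)_+\|=o(\ell^2)$.

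For the other direction, \eqref{e:traces} at zero field and \eqref{e:input2} give
\begin{equation}\label{e:sumrule}
\sum_i\lambda_i^{-1}=\ell^d,\qquad\sum_i\lambda_i^{-2}=(\theta^2+o(1))\ell^{2d}.
\end{equation}
Hence $\lambda_1\lesssim\ell^{-d}$. By Corollary~\ref{cor:dyson}(ii), the row sums of $K(U)$ are at least $1/(\lambda_1+U)=1/U-o(\ell^2)$. So the negative part of $K(U)-C_U$ is also $o(\ell^2)$.
\end{proof}

\section{Computation of the spectrum}\label{sec:spec}

\subsection{An a priori bound}

In this subsection we work on $\T_n$ in a constant field $C_1^2/n^2\leq h\leq h_0$.

\begin{lemma}\label{lem:walls}
Let $1\leq r\leq n/3$, let $W,A\subset\T_n$ be at $\ell^\infty$ distance greater than $r$, and let $p=|A|/n^d>0$. For all $\Lambda\subset\T_n$ and $s>0$,
\begin{equation}\label{e:walls}
\Psi_s(1_\Lambda;h)\leq p^{-1}\Psi^{\T_n\setminus W}_{ps}(1;h)+C|\Lambda|r^{2-d}.
\end{equation}
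\end{lemma}

\begin{proof}
Let $u_a$ be the indicator of $\Lambda\cap(A+a)$. Then $1_\Lambda$ is the average of $u_a/p$ over $a\in\T_n$. By convexity, $\Psi_s(1_\Lambda;h)$ is at most the average of $p^{-1}\Psi_{ps}(u_a;h)$. Wiring $W+a$ decreases every $\alpha_i(u_a;h)$. By \eqref{e:traces} and Lemma~\ref{lem:wired}, the total decrease is at most $Cr^{2-d}\sum_xu_a(x)$. After wiring, increase $u_a$ to $1$ and use translation invariance.
\end{proof}

\begin{corollary}\label{cor:apriori}
For $k>d/2$ we have $\sum_i\alpha_i(1_\Lambda;h)^k\leq C_k|\Lambda|h^{d/2-k}$.
\end{corollary}

\begin{proof}
For an integer $r\leq n/20$, let $W$ be a grid of coordinate hyperplanes with spacings between $5r$ and $10r$, and let $A$ be as large as allowed. Then $p\geq c$. By Lemma~\ref{lem:mono}(i), Corollary~\ref{cor:dyson}(ii) and \eqref{e:point}, each wired cell has $\alpha_1\leq Cr^2$. So the first term in \eqref{e:walls} vanishes for $s=Cr^2/p$, and at most $C|\Lambda|r^{-d}$ of the $\alpha_i$ exceed $2s$.

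At most $|\Lambda|$ of the $\alpha_i$ are nonzero, and $\alpha_1\leq1/h\lesssim n^2$. Hence $\#\{i:\alpha_i>s\}\lesssim|\Lambda|s^{-d/2}$ for all $s>0$. Integrate against $ks^{k-1}$ over $(0,1/h)$.
\end{proof}

\subsection{Identification of the zeros}

Freeness says nothing precise about $\sigma_{xy}$ at short distances, and for $d\geq5$ these distances dominate \eqref{e:traces}. The next proof shows that they become negligible after sufficiently many derivatives in the field.

\begin{proposition}\label{prop:ident}
Let $\ell\to\infty$ and $n\geq\ell$. Let $\Lambda\subset\T_n$ have diameter $O(\ell)$, and put $v=\ell^{-2}1_\Lambda$. Let $U\geq T_0/\ell^2\geq C_1^2/n^2$ with $T_0>0$ fixed, and suppose the family $U+sv$, $0\leq s\leq1$, is free. Let $\alpha_1^0\geq\alpha_2^0\geq\cdots$ be the eigenvalues of $1_\Lambda C_U1_\Lambda$. Then for every $i$,
\[
\alpha_i(1_\Lambda;U)=\alpha_i^0+o(\ell^2).
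\]
\end{proposition}

\begin{proof}
Let $b_s(u,u')=\sum_{x,y}u_xu'_y\sigma_{xy}(U+sv)$. Fix $k>d/2$ and $u\geq0$, and let $R=R_v$ and $R'=R_u$ be as in \eqref{e:HV} at the field $U+sv$. Then $b_{s+t}(u,u)=\tr[((1+tR)^{-1}R')^2]$, so
\begin{equation}\label{e:bk}
0\leq(-\partial_s)^kb_s(u,u)=k!\sum_{j=0}^k\tr(R^jR'R^{k-j}R')\leq(k+1)!\,\alpha_1(u;U+sv)\,\tau(u),
\end{equation}
where $\tau(u)=\tr(R^kR')$. To see the inequalities, diagonalise $R$ and use $\sum_{j=0}^ka^jb^{k-j}\leq\frac{k+1}2(a^k+b^k)$ for $a,b\geq0$. Although the matrices depend on $u$, the quantity
\[
\tau(u)=\frac1{k!}(-\partial_s)^k\sum_xu_xg_x(U+sv)
\]
is linear in $u$. It is nonnegative, and $\tau(v)=\sum_i\alpha_i(v;U+sv)^{k+1}\lesssim1$ by monotonicity and Corollary~\ref{cor:apriori}.

Partition the torus into boxes with sides between $\epsilon\ell$ and $2\epsilon\ell$, and let $v_j$ be the restriction of $v$ to the $j$th box. Write
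\[
b_s(v,v)=F_{\rm near}(s)+F_{\rm far}(s),
\]
where $F_{\rm near}$ is the sum of $b_s(v_j,v_{j'})$ over pairs of equal or touching boxes. For such a pair, Corollary~\ref{cor:dyson}(ii) and \eqref{e:free} give $\alpha_1(v_j+v_{j'};U+sv)\lesssim\epsilon^2$. Polarising \eqref{e:bk} and summing with the linearity of $\tau$ yields
\begin{equation}\label{e:near}
|F_{\rm near}^{(k)}(s)|\leq C_k\epsilon^2.
\end{equation}
Together with \eqref{e:bk} for $u=v$, this shows that $F_{\rm far}^{(k)}$ is bounded on $[0,1]$, uniformly in $\ell$, for every $k>d/2$.

Define $F^0_{\rm near}$ and $F^0_{\rm far}$ in the same way, with $Z(h)$ replaced by $\det(-D\Delta+h)$. They obey the same bounds. Indeed $K$ becomes $C_{U+sv}$, which satisfies the same pointwise estimate, and the analogue of Corollary~\ref{cor:apriori} is $\tr(1_\Lambda C_h1_\Lambda)^k\leq|\Lambda|\,(C_h^k)(0,0)\lesssim|\Lambda|h^{d/2-k}$. By \eqref{e:free}, for fixed $\epsilon$,
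\[
\sup_{[0,1]}|F_{\rm far}-F^0_{\rm far}|\lesssim\ell^{-4}\,|\Lambda|\,(\epsilon\ell)^{2-d}\,o(\ell^2)\to0.
\]
The $(k+1)$th derivative of this difference is bounded, so by interpolation its $k$th derivative tends to $0$ uniformly. Combining this with \eqref{e:near} at $s=0$, and letting $\epsilon\downarrow0$, gives
\[
\sum_i\big(\alpha_i(1_\Lambda;U)/\ell^2\big)^{k+2}-\sum_i\big(\alpha_i^0/\ell^2\big)^{k+2}\to0\qquad(k>d/2).
\]
Both rescaled sequences are decreasing and have bounded sums of $d$th powers. Along any subsequence on which they converge termwise, the two limits therefore have the same power sums of all large orders. Hence the limits are equal.
\end{proof}

\section{Proofs of Theorems~\ref{thm:spectrum}--\ref{thm:all}}\label{sec:proofs}

For $a>0$ let $\Omega^a=\{\dist(\cdot,\Omega)<a\}$ and $\Omega^{-a}=\{\dist(\cdot,\Omega^c)>a\}$. Let $\mu_i(\Lambda)$ denote the Dirichlet eigenvalues of the lattice Laplacian on $\Lambda$. For a bounded Lipschitz domain it is classical that $\ell^2\mu_i(\Omega_\ell^{\pm a})\to\mu_i(\Omega)$ as $\ell\to\infty$ and then $a\downarrow0$.

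\subsection{Finite volume spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
For (ii), apply Propositions~\ref{prop:free}(ii) and~\ref{prop:ident} with $\ell=n$, $\Lambda=\T_n$ and $U=C_1^2/n^2$. As $\alpha_i=1/(\lambda_i+U)$, this gives $n^2\lambda_i\to D\mu_i(\R^d/\Z^d)$. By \eqref{e:sumrule}, $\sum_{i\geq2}\lambda_i^{-2}\leq n^d/\lambda_2=o(n^{2d})$, and hence $\lambda_1^{-2}\sim\theta^2n^{2d}$.

For (i), place $\Omega_\ell$ in a torus of side at least $\ell^2$, and let $h=\ell^{-2}$. Propositions~\ref{prop:free}(i) and~\ref{prop:ident} apply to both choices of $(\Lambda,U)$ below.

\smallskip\noindent\emph{Lower bound on $\lambda_i$.} Let $\Lambda=\Omega_\ell$ and $U=h+Th1_{\Lambda^c}$. By monotonicity,
\[
\frac1{\lambda_i(\Omega_\ell)+h}\leq\alpha_i(1_\Lambda;U)=\alpha_i^0+o(\ell^2).
\]
Let $0\leq\zeta\leq1$ equal $1$ on $\Omega_\ell^{a/2}$, vanish outside $\Omega_\ell^a$, and have gradient $O(1/(a\ell))$. Given $\eta>0$, if $T$ is large enough in terms of $a$ and $\eta$, then for all functions $\phi$,
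\[
\big(\zeta\phi,(-D\Delta+h)\zeta\phi\big)\leq(1+\eta)\big(\phi,(-D\Delta+U)\phi\big).
\]
Since $\zeta\phi=\phi$ on $\Lambda$, the min-max principle gives $\alpha_i^0\leq(1+\eta)/(D\mu_i(\Omega_\ell^a)+h)$. Hence $\liminf\ell^2\lambda_i(\Omega_\ell)\geq D\mu_i(\Omega)$.

\smallskip\noindent\emph{Upper bound on $\lambda_i$.} Let $\Lambda=\Omega_\ell^{-2a}$, $A=\Omega_\ell^{-a}$, $S=\Omega_\ell\setminus A$ and $U=h+Th1_S$. By monotonicity and \eqref{e:traces},
\[
\frac1{\lambda_i(\Omega_\ell)+h}\geq\alpha_i^{\Omega_\ell}(1_\Lambda;U)\geq\alpha_i(1_\Lambda;U)-\sum_{x\in\Lambda}\big(g_x(U)-g_x^{\Omega_\ell}(U)\big).
\]
By Lemmas~\ref{lem:screen} and~\ref{lem:wired}, each summand is at most
\[
Ce^{-ca\sqrt T}\big(g_x(h)-g_x^A(h)\big)\lesssim e^{-ca\sqrt T}(a\ell)^{2-d}.
\]
Also $\alpha_i(1_\Lambda;U)=\alpha_i^0+o(\ell^2)$, and test functions supported in $\Lambda$ give $\alpha_i^0\geq1/(D\mu_i(\Lambda)+h)$. Let $\ell\to\infty$, then $T\to\infty$, then $a\downarrow0$.
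\end{proof}

\subsection{Finite size correction}

\begin{proof}[Proof of Theorem~\ref{thm:arm}]
Choose $h=h(\ell)\leq\ell^{-3}$ so small, and then $n\geq1/h$ so large, that on $\T_n$
\[
\P^{\Omega_\ell}_{\beta,0}[x\conn\ghost]-\theta=g_x(h)-g_x^{\Omega_\ell}(h)+o(\ell^{2-d}).
\]
Fix $a<\frac12\dist(y,\Omega^c)$, and let $S$ be one of the shells $S_+=\Omega_\ell^a\setminus\Omega_\ell$ and $S_-=\Omega_\ell\setminus\Omega_\ell^{-a}$. With $v=\ell^{-2}1_S$, set
\[
F_S(t)=\ell^{d-2}\big(g_x(h)-g_x(h+tv)\big),\qquad F_S^0(t)=\ell^{d-2}\big(C_h-C_{h+tv}\big)(x,x).
\]
Monotonicity, the argument for \eqref{e:softhard}, and Lemma~\ref{lem:wired} give, for fixed $t$ and large $\ell$,
\begin{equation}\label{e:sandwich}
F_{S_+}(t)\leq\ell^{d-2}\big(g_x(h)-g_x^{\Omega_\ell}(h)\big)\leq F_{S_-}(t)+Ce^{-ca\sqrt t}.
\end{equation}

We claim that $F_S(t)-F_S^0(t)\to0$ for every $t>0$. For $h\leq h'\leq\ell^{-2}$, let $J$ be the kernel on the right-hand side of \eqref{e:point} at the field $h'$. Since $S$ has diameter $O(\ell)$, the triangle inequality gives $JvJ\leq CJ$. By \eqref{e:dyson}, there is $t_0>0$ such that $K(h'+tv)\leq2J$ for $0\leq t\leq t_0$. Hence, for $z\in S$,
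\[
|\partial_{h'}K_{xz}(h'+tv)|\leq4(J^2)_{xz}\lesssim\ell^{3-d}/\sqrt{h'}.
\]
Raising $h$ to $\epsilon^2/\ell^2$ therefore changes $K_{xz}$ by $O(\epsilon\ell^{2-d})$. The same holds for the free resolvent. After this change Proposition~\ref{prop:free}(i) applies. Since $F_S'(t)=\ell^{d-4}\sum_{z\in S}K_{xz}(h+tv)^2$, we get $(F_S-F_S^0)'=O(\epsilon)+o(1)$ on $[0,t_0]$. This proves the claim for $t\leq t_0$. By Lemma~\ref{lem:mono}(iii), $F_S$ is analytic in $\operatorname{Re}t>0$ and bounded there by $|t|F_S'(0)\lesssim|t|$, and likewise $F_S^0$. Vitali's theorem extends the claim to all $t>0$.

Finally, let $X$ be the random walk with generator $D\Delta$, killed at rate $h+tv$, and let $X_\dagger$ be its last position. By the resolvent identity, $F^0_S(t)$ is the expectation of $\ell^{d-2}C_h(X_\dagger,x)$ on the event that the killing is caused by $tv$. Let $\ell\to\infty$, then $t\to\infty$, then $a\downarrow0$. By the invariance principle and the Lipschitz property, for either shell this event has probability tending to $1$, and $X_\dagger/\ell$ converges in law to $B_\tau$. Since $C_h(z,x)\sim c_dD^{-1}|z-x|^{2-d}$ uniformly in $z\in S$, both sides of \eqref{e:sandwich} tend to $c_dD^{-1}\E_y[|B_\tau-y|^{2-d}]$.
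\end{proof}

\subsection{Weyl's law}

Write $N(\lambda)=\rho([0,\lambda])$ and $Q_m=\{1,\dots,m-1\}^d$. If $m$ divides $n$, wiring a grid $W$ of spacing $m$ splits $\T_n$ into $(n/m)^d$ wired copies of $Q_m$. By Lemma~\ref{lem:mono}(i), at every $\beta$,
\begin{equation}\label{e:bracket}
N(\lambda)\geq m^{-d}\,\#\{i:\lambda_i(Q_m)\leq\lambda\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
By Theorem~\ref{thm:spectrum}, the $m^2\lambda_i(Q_m)$ converge to the numbers $D\pi^2|k|^2$, $k\in\{1,2,\dots\}^d$. Their counting function satisfies $\mathcal N(E)\sim wE^{d/2}$ as $E\to\infty$, where $w$ is the constant in \eqref{e:weyl}. Take $m=\lceil\sqrt{E/s}\rceil$ and $\lambda=s$ in \eqref{e:bracket}. Letting $s\downarrow0$ and then $E\to\infty$ gives $\liminf_{s\downarrow0}s^{-d/2}N(s)\geq w$.

Next apply Lemma~\ref{lem:walls} with the same grid, $\Lambda=\T_n$ and $r=\lfloor\epsilon m\rfloor$. For large $m$ we may replace $p$ by its lower bound $(1-3\epsilon)^d$. Dividing by $n^d$ and letting $n\to\infty$ and then $h\downarrow0$,
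\[
\int_0^s\frac{N(\lambda)}{\lambda^2}\,d\lambda=\int\Big(\frac1\lambda-\frac1s\Big)_+\rho(d\lambda)\leq\frac1{pm^d}\sum_i\Big(\frac1{\lambda_i(Q_m)}-\frac ps\Big)_++C(\epsilon m)^{2-d}.
\]
With $N_s(\lambda)=s^{-d/2}N(s\lambda)$, it follows that
\[
\limsup_{s\downarrow0}\int_0^1\frac{N_s(\lambda)}{\lambda^2}\,d\lambda\leq\frac{E^{1-d/2}}p\int_0^{E/p}\frac{\mathcal N(\lambda)}{\lambda^2}\,d\lambda+C(\epsilon^2E)^{1-d/2}.
\]
As $E\to\infty$ and then $\epsilon\downarrow0$, the right-hand side tends to $\int_0^1w\lambda^{d/2-2}d\lambda$. Since $\liminf N_s(\lambda)\geq w\lambda^{d/2}$ pointwise, $N_s\to w\lambda^{d/2}$ in $L^1((0,1),\lambda^{-2}d\lambda)$. The $N_s$ are monotone, so they converge pointwise on $(0,1)$. This is \eqref{e:weyl}.

By \eqref{e:f}, $f^{(k)}(h)=(-1)^{k-1}k!\int_0^\infty N(\lambda)(\lambda+h)^{-k-1}d\lambda$ for $k\geq1$. Inserting \eqref{e:weyl} gives \eqref{e:deriv} and the remaining assertions.
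\end{proof}

\subsection{The whole percolating phase}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Consider the wired cube $Q=Q_m$, and let $\Sigma(h)=\E^Q_{\beta,h}\sum_{T\not\ni\ghost}|T|^2$. By \eqref{e:det}, this is the logarithmic derivative of $\mathcal Z$ in the direction of the matrix with all entries $1$. That matrix is positive semidefinite of rank one, so the proof of Lemma~\ref{lem:mono}(iii) applies to it. Since $h\Sigma(h)\to|Q|$ as $h\to\infty$, it gives $\Sigma(h)=\sum_i\nu_i/(\lambda_i+h)$ with $\nu_i\geq0$ and $\sum_i\nu_i=|Q|$. Thus $\lambda_1(Q)\leq|Q|/\Sigma(0)$.

Now let $h=0$ and $\phi_x=\dist(x,Q^c)$, with $\phi_\ghost=0$. Let $I$ be the tree containing $\ghost$. For any other tree $T$, let
\[
j(T)=\beta\sum_{yz:\,y\in T,\,z\in I}(\phi_y-\phi_z),
\]
where the sum is over edges of the wired graph. Adding such an edge multiplies the weight of the forest by $\beta$. It is a bijection onto the forests with a marked edge $e$ in $I$, and $T$ becomes the part $T_e$ separated from $\ghost$ by $e$. Write $\nabla_e\phi$ for the increment of $\phi$ along $e$ in the direction away from $\ghost$. Telescoping along paths in $I$ gives
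\begin{align*}
\E\sum_{T\not\ni\ghost}j(T)|T|&=\E\sum_{e\in I}\nabla_e\phi\,|T_e|=\E\sum_{x\in I}\phi_x,\\
\E\sum_{T\not\ni\ghost}j(T)^2&=\beta\,\E\sum_{e\in I}\nabla_e\phi\sum_{yz:\,y\in T_e,\,z\in I\setminus T_e}(\phi_y-\phi_z)=\beta\,\E\sum_{yz:\,y,z\in I}(\phi_y-\phi_z)^2.
\end{align*}
By Lemma~\ref{lem:mono}(i), $\P[x\in I]\geq\theta$. So the first quantity is at least $c\theta m^{d+1}$ and the second is at most $C\beta m^d$, with constants depending only on $d$. The Cauchy--Schwarz inequality gives $\Sigma(0)\geq c\theta^2m^{d+2}/\beta$, and hence $\lambda_1(Q_m)\leq C\beta/(\theta m)^2$. The lower bound on $N(\lambda)$ follows from \eqref{e:bracket}. It implies that $\int\lambda^{-k}\rho(d\lambda)=\infty$ for $k\geq d/2$.
\end{proof}

\end{document}
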